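# Tight Bounds for Stable Approximation of Independent Set and Dominating Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertices of a graph arrive one at a time, and a $k$-stable algorithm may change at most $k$ vertices of its solution per arrival. For Independent Set we determine the optimal approximation ratio up to absolute constants, for every $k\ge2$ and every bound $d$ on the maximum, arrival, or average degree. For Dominating Set on bounded-degree graphs we raise the lower bound for sublinear stability from $1+\varepsilon^*$ to the optimal $2-\varepsilon$. We also answer both explicit open questions of de Berg, Sadhukhan and Spieksma. Dominating Set has no stable approximation scheme at maximum degree 3, and it has a 1-stable $O(d)$-approximation at arrival degree $d$.

## 1. Introduction

Vertices $v_1,v_2,\dots$ arrive together with their edges to earlier vertices. The *arrival degree* of a vertex is its number of earlier neighbours. Let $G_t$ be the graph after $t$ arrivals, $\alpha_t$ its independence number, and $\gamma_t$ its domination number.

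An algorithm outputs a feasible solution $S_t$ for each $G_t$, with $S_0=\emptyset$. It is *$k$-stable* if $|S_t\triangle S_{t-1}|\le k$ for all $t$. Its *ratio* is the worst value of $\alpha_t/|S_t|$, or of $|S_t|/\gamma_t$, over all $t\ge 1$. A *stable approximation scheme* achieves ratio $1+\varepsilon$ with stability depending only on $\varepsilon$. As in [1], computation is free. Degree bounds hold at all times and are known to the algorithm. We write $\log$ for $\log_2$.

### Previous results

The best previous bounds that we know of in this model are due to de Berg, Sadhukhan and Spieksma [1].

- For some small $\varepsilon^*>0$, ratio $1+\varepsilon^*$ requires stability $\Omega(n)$ on $n$-vertex inputs. This holds for Independent Set at maximum degree 3 and for Dominating Set at maximum degree 4.
- Independent Set at average degree $d$ has a 2-stable $O(d)$-approximation.
- Dominating Set at arrival degree $d$ admits ratio $(d+1)^2$ with stability 1, ratio $9d/2$ with stability 3, and ratio $45/2$ with stability $22d+2$.

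They ask whether Dominating Set has a stable approximation scheme at maximum degree 3, and whether it has a 1-stable $O(d)$-approximation.

Related later work uses other models. For set cover under element updates, Solomon and Uzrad [2] obtain small worst-case recourse at the cost of a factor $2+\varepsilon$, and Paul and Solomon [3] obtain logarithmic ratio with constant recourse for arbitrary weights. Doron Arad, Gal and Naor [4] study online domination without removals, measured against an incremental optimum. Hoang et al. [5] study the complexity of moving between two given independent sets while keeping the set large.

### New results

All our lower bounds hold even for algorithms that know the input in advance.

**Theorem 1.** For all integers $d,k\ge2$, the optimal ratio of a $k$-stable algorithm for Independent Set is given by the middle column below. The implied constants are absolute.

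| Restriction | Optimal ratio | Limit $\rho(d)$ |
|---|---|---|
| maximum degree $\le d$ | $\Theta(d/\log^2 d)$ | $d/\log^2 d$ |
| arrival degree $\le d$ | $\Theta(d/\min\{k,\log d\})$ | $d/\log d$ |
| average degree $\le d$ | $\Theta\big(d/\sqrt{\min\{k,\log d\}}\big)$ | $d/\sqrt{\log d}$ |

Moreover, in each row:

(i) A 2-stable algorithm has ratio $O(\rho(d))$ at all times $t\ge Cd^3$, for an absolute constant $C$.

(ii) For some $c_d>0$ and arbitrarily large $n$, there is an $n$-vertex input on which every $c_dn$-stable algorithm has ratio $\Omega(\rho(d))$.

The remaining theorems concern Dominating Set.

**Theorem 2.** Let $0<\varepsilon<1$.

(a) There are $\Delta,c>0$ and arbitrarily large $n$-vertex bipartite inputs of maximum degree at most $\Delta$ on which every $cn$-stable algorithm has ratio greater than $2-\varepsilon$.

(b) At arrival degree $d$ there is an $O(d/\varepsilon)$-stable $(2+\varepsilon)$-approximation.

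**Theorem 3.** There are $\varepsilon_0,c>0$ and arbitrarily large $n$-vertex bipartite inputs of maximum degree 3 and arrival degree 2 on which every $cn$-stable algorithm has ratio at least $1+\varepsilon_0$.

**Theorem 4.** At arrival degree $d\ge 1$, the following ratios are achievable.

(a) With stability 1: ratio $(2+\sqrt3)d+1$. The algorithm never removes a vertex and takes $O(d)$ time per arrival.

(b) With stability $k\ge3$: ratio $r+3$, for every real $r\ge3$ satisfying
$$(r+1)(r+k-d-2)\ge 2(k-1).\tag{1}$$

For every $d\ge2$, part (a) beats both the 1-stable and the 3-stable ratio of [1]. For $d\ge3$, part (b) gives ratio $d+3$ with stability 3, and ratio 6 with stability $2d-3$. It also shows that the ratio drops from linear to constant at $k=(1+o(1))d$ (Corollary 8).

**Borrowed ideas.** Gradual migration to a target solution is used in [1, 2], and Theorem 2(b) is a routine adaptation of it. Proving lower bounds by forcing a bad intermediate solution comes from [1]. Lemmas 5 and 6 are variants of known bounds on bipartite holes [6]. The path gadget in Section 5 is of a kind standard in NP-hardness proofs for domination. We prove all of these in the form we need.

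## 2. Independent Set: algorithms

Fix $k\ge2$. A *route* between nonempty independent sets $X$ and $Y$ is a sequence of independent subsets of $X\cup Y$ leading from $X$ to $Y$ in $|X|+|Y|$ moves. Each move changes at most $k$ vertices, possibly none. The *width* of a route is the size of its smallest set. Routes can be reversed.

There is always a route of width $s=\min\{|X|,|Y|,\lfloor k/2\rfloor\}\ge1$. Shrink $X$ to $s$ vertices one at a time, replace these by $s$ vertices of $Y$ in one move, and grow to $Y$. We call this route a *jump*.

Let $e(X,Y)$ denote the number of edges between $X$ and $Y$.

**Lemma 5.** Suppose $e(X,Y)\le D|X|$ with $D\ge2$. Put $\mu=\log D$ if $|Y|\ge8D$, and $\mu=\min\{k,\log D\}$ otherwise. Then there is a route of width at least
$$\tfrac1{32}\min\{|X|,\ \mu|Y|/D\}.$$

*Proof.* If $|Y|<8D$, a jump suffices, since $\lfloor k/2\rfloor\ge k/3\ge\mu|Y|/(24D)$ and $|Y|\ge\mu|Y|/D$.

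Let $|Y|\ge8D$, and put $x=\min\{|X|/2,\ |Y|\log D/(16D)\}$. If $x<1$, a jump again suffices. Otherwise let $s=\lfloor x\rfloor\ge x/2$. Draw a uniformly random $s$-subset $A\subseteq X$, one vertex at a time.

At least half of the vertices $y\in Y$ have at most $2D|X|/|Y|$ neighbours in $X$. At least $|X|/2$ vertices remain at each draw, so each draw hits a neighbour of such a $y$ with conditional probability at most $4D/|Y|\le1/2$. Since $1-z\ge4^{-z}$ on $[0,1/2]$, the vertex $y$ has no neighbour in $A$ with probability at least
$$2^{-8Ds/|Y|}\ge D^{-1/2}.$$

Hence for some $A$, at least $|Y|/(2\sqrt D)\ge s$ vertices of $Y$ have no neighbour in $A$. Let $B$ consist of $s$ of them. Then $A\cup B$ is independent. Passing through $X,\ A,\ A\cup B,\ B,\ Y$ by single changes gives a route of width $s$. ∎

Our algorithms start with $S_1=\{v_1\}$ and follow routes at one move per arrival. An independent set stays independent as vertices arrive. Also, $\alpha_t$ is nondecreasing and grows by at most one per arrival. A route chosen at time $t$ has at most $2\alpha_t\le2t$ moves. Therefore:

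> $(*)$ A route chosen at time $t$ ends by time $3t$, and the independence number is at most $3\alpha_t$ throughout.

Put $\lambda=\min\{k,\log d\}\ge1$.

### Arrival degree

Repeatedly follow a route from the current set $I$ to a maximum independent set $J$ of the current graph $G_t$. By $(*)$ we have $|I|\ge\alpha_t/3$, so
$$e(I,J)\le d|I\cup J|\le4d|I|.$$
Lemma 5 with $D=4d$ gives width $\Omega(\alpha_t\lambda/d)$. By $(*)$ the ratio is $O(d/\lambda)$.

### Maximum degree

Here the algorithm gains a second logarithm by waiting for a batch of arrivals that has few edges to its current set.

Let $q=\lceil\sqrt d\rceil$, $L=\lceil(\log d)/4\rceil$ and $D=d/L$. Then $D\ge\max\{2,\sqrt d\}$, so
$$\frac{\log D}{D}\ge\frac{\log^2d}{8d}.$$

Hold $v_1$ until the independence number reaches $q$, and then jump to a maximum independent set. The ratio so far is at most $3q$. From now on, whenever a route ends, the current set $I$ will satisfy $|I|\ge q$, and the independence number will be at most $6|I|$.

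Given such an $I$, put $a=8q|I|\ge8d$. For $0\le j\le L$, let $t_j$ be the first time at which the independence number equals $2^ja$. For $j\ge1$, let $Z_j$ be the set of vertices arriving in $(t_{j-1},t_j]$. Hold $I$ until the first time $t_j$, $j\ge1$, at which
$$e(I,Z_j)\le D|I|.$$
At most $d|I|=LD|I|$ edges ever meet $I$. So this happens for some $j\le L$, unless the input ends first. While $I$ is held, the ratio is at most $8q2^L\le32d^{3/4}$.

Let $J$ be a maximum independent set of the graph induced by $Z_j$. Then
$$|J|\ge\alpha_{t_j}-\alpha_{t_{j-1}}=\alpha_{t_j}/2\ge a\ge8D.$$
Follow the route of Lemma 5 from $I$ to $J$. Its width is
$$\Omega\big(\alpha_{t_j}\cdot\min\{d^{-3/4},\ (\log^2d)/d\}\big).$$
By $(*)$ the ratio is $O(d/\log^2d)$. When the route ends, $|J|\ge q$ and the independence number is at most $6|J|$, so we can repeat.

### Average degree

The algorithm works in consecutive phases, each consisting of one route. Consider a phase starting at time $t$ with current set $I$. Let $t'$ be the start of the previous phase, and put
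$$\alpha=\alpha_t,\qquad \sigma=\alpha\sqrt\lambda/d\le\alpha.$$
By $(*)$, $t\le3t'$ and $\alpha\le3\alpha_{t'}$. Call the phase *rich* if $\alpha\ge t/\sqrt\lambda$, and *poor* otherwise. For the first phase, set $t'=t=1$ and regard the previous phase as rich.

**The target of a rich phase** is a maximum independent set $J$ of the earlier graph $G_{t'}$.

**The target of a poor phase** is an independent set $J\subseteq W$ of exactly $\lceil t/(72d)\rceil$ vertices, each of degree at most $8d$ in $G_t$. If the previous phase was poor and $t'\ge72d$, we take $W=V(G_{t'})\setminus N[I]$. Otherwise we take $W=V(G_t)$.

To see that this target exists, note that in the first case
$$|N_{G_{t'}}[I]|\le9d\lceil t'/(72d)\rceil\le t'/4.$$
So $|W|\ge t/4$ in both cases. Fewer than $t/8$ vertices of $G_t$ have degree above $8d$. Greedy selection among the other vertices of $W$ yields at least $t/(8(8d+1))\ge t/(72d)$ independent vertices.

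Each of $I$ and $J$ has size at least $\alpha/9$ if it is the target of a rich phase, and at least $\sigma/216$ if it is the target of a poor phase. We now find a route of width $\Omega(\sigma)$ in every case.

- *Both phases are rich.* Then $e(I,J)\le dt/2\le d\sqrt\lambda\,\alpha/2\le5d\sqrt\lambda\,|I|$. Lemma 5 with $D=5d\sqrt\lambda$ has $\mu\ge\lambda$, and gives width $\Omega(\sigma)$.

- *Exactly one phase is poor.* Let $X$ be the poor target and $Y$ the rich target. All vertices of $Y$ were present when $X$ was chosen, so $e(X,Y)\le8d|X|$. Lemma 5 gives width $\Omega(\min\{\sigma,\alpha\lambda/d\})=\Omega(\sigma)$.

- *Both phases are poor.* If $t'\ge72d$, then $I\cup J$ is independent, so we add $J$ and then remove $I$. Otherwise $\sigma<t/d<216$, and a jump suffices.

By $(*)$ the ratio is $O(\alpha/\sigma)=O(d/\sqrt\lambda)$.

### Proof of Theorem 1(i)

The maximum-degree bound already holds with $k=2$. In the other two rows, run the algorithms with $k=2$ but with $\lambda=\log d$. The inequality $\lambda\le k$ was used only when applying Lemma 5 with $|Y|<8D$.

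Every application has $|Y|\ge\alpha_t/9$ and $D\le8d^2$, where $t$ is the start of the route. By Turán's bound $\alpha_t\ge t/(d+1)$ and $(*)$, every route in progress at a time at least $Cd^3$ has $|Y|\ge8D$, provided $C$ is large enough. ∎

## 3. Independent Set: lower bounds

**Lemma 6.** Let $D\ge4$ and $m\ge1$ be integers, and let $\beta=2\ln D/D$. There is a bipartite graph with $m$ vertices per side and maximum degree at most $D$ in which any two sets of size at least $\beta m$ on opposite sides are joined by an edge.

*Proof.* Take the union of $D$ independent random perfect matchings, and let $b=\lceil\beta m\rceil$. Two given $b$-sets have no edge between them with probability at most $(1-b/m)^{bD}\le D^{-2b}$. The number of such pairs is at most $(e/\beta)^{2b}<D^{2b}$. Apply the union bound. ∎

A *staged input* consists of disjoint sets $V_0,\dots,V_L$ with $|V_j|=n_j=2^jN$. The set $V_j$ arrives in stage $j$, and every edge has exactly one end in $V_0$. We call these vertices the *core*. We also allow *padding*: extra vertices, not adjacent to the core, that arrive at the beginning of stages $1,\dots,L$. Write $C_t$ for the core part of $S_t$.

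A staged input is an *$\eta$-trap for $k$* if, whatever the padding, every $k$-stable sequence of independent sets satisfies $|C_t|\le\eta n_j$ at some time $t$ in some stage $j\ge1$.

Throughout stage $j\ge 1$ we have $\alpha_t\ge|V_{j-1}|=n_j/2$. So an unpadded $\eta$-trap forces ratio at least $1/(2\eta)$.

**Lemma 7.**

(a) Let $D\ge4$, $\beta=2\ln D/D$ and $L=\lceil\log(1/\beta)\rceil$. For every $N$ there is a staged input with arrival degree at most $D$ and maximum degree at most $DL$ that is a $3\beta$-trap for every $k\le2\beta N$.

(b) For all $D,k\ge1$ there is a $(k/D)$-trap for $k$ with $N=D$ and arrival degree at most $D$.

*Proof.* (a) For each $j\ge1$, take the graph of Lemma 6 with $m=n_j$. Identify one side with $V_j$, identify $N$ vertices of the other side with $V_0$, and discard the rest. The degree bounds follow.

Suppose that at some time $|C_t\cap V_i|\ge\beta n_i$ for some $i\ge1$. Take the first such time, and let it lie in stage $j\ge i$. By Lemma 6,
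$$|C_t\cap V_0|<\beta n_i\le\beta n_j.$$
By the minimality of $t$,
$$|C_t\setminus V_0|\le k+\sum_{h=1}^j\beta n_h=k+2\beta n_j-2\beta N\le2\beta n_j.$$
So $|C_t|\le3\beta n_j$.

If there is no such time, then at the end $|C_t|\le N+2\beta n_L\le3\beta n_L$, because $2^L\beta\ge1$.

(b) Join $V_0$ completely to every $V_j$ with $j\ge1$, and choose $L\ge1$ with $2^L\ge D$. At the first time that $C_t\not\subseteq V_0$, the set $C_t$ is disjoint from $V_0$. All its vertices were therefore just added, so $|C_t|\le k\le(k/D)n_j$. If there is no such time, then at the end $|C_t|\le D\le(k/D)n_L$. ∎

We now prove the lower bounds of Theorem 1. Since every ratio is at least 1, we may assume that $d$ is large.

**Maximum degree.** Use Lemma 7(a) with $D=\lfloor d/\lceil\log d\rceil\rfloor$. Then $DL\le d$, and the ratio is at least $D/(12\ln D)=\Omega(d/\log^2d)$.

**Arrival degree.** With $D=d$, parts (a) and (b) give $\Omega(d/\log d)$ and $\Omega(d/k)$ respectively.

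**Average degree.** Take an $\eta$-trap of arrival degree at most $D$, with $D,N\ge d$. At the beginning of stage $j\ge1$, add disjoint cliques of size $\lfloor d/2\rfloor+1$ until their total number is
$$z_j=\lceil16Dn_j/d^2\rceil\le17Dn_j/d^2.$$
There are then $P\ge8Dn_j/d$ padding vertices, each of degree at most $d/2$. The core has at most $2Dn_j$ edges through stage $j$. So while $V_j$ arrives, the degree sum is at most $dP/2+4Dn_j\le dP$. Further padding vertices also have degree at most $d/2$. Hence the average degree is at most $d$ at all times.

An independent set contains at most one vertex of each clique. The ratio is therefore at least
$$\frac1{2\eta+34D/d^2}.$$
Part (a) with $D=\lceil d\sqrt{\log d}\,\rceil$ gives $\Omega(d/\sqrt{\log d})$. Part (b) with $D=\lceil d\sqrt k\,\rceil$ gives $\Omega(d/\sqrt k)$.

In every use of part (a), $N$ may be arbitrarily large, the input has $O_d(N)$ vertices, and the bound holds up to stability $2\beta N$. This gives (ii) and completes the proof of Theorem 1. ∎

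## 4. Dominating Set: the threshold is two

### Proof of Theorem 2(a)

We present a sequence of slowly shrinking layers such that every small dominating set contains almost all of some layer. The algorithm must eventually leave the first layer, and at that moment it holds almost two layers.

**Construction.** Let $L=\lceil8/\varepsilon\rceil$, and let $N$ be any positive integer. Take disjoint layers $P_0,\dots,P_L$ of sizes $p_i=(2L-i)N$. Their total size is at most $Q=2L(L+1)N$.

Sample $M=8Q(2L)^{L+1}$ independent uniform tuples from $P_0\times\dots\times P_L$. A *box* is a product $A_0\times\dots\times A_L$ with $A_i\subseteq P_i$ and $|A_i|=N$. The expected number of samples in a box is at least $8Q$. By the Chernoff bound, the box contains at most $4Q$ samples with probability at most $e^{-Q}$. There are at most $2^Q$ boxes, so we can fix the samples such that every box contains more than $4Q$ of them.

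Call a layer vertex *heavy* if it occurs in more than $M/N$ samples. Each layer has fewer than $N$ heavy vertices. For every sample with no heavy coordinate, create an *element* vertex adjacent to its $L+1$ coordinates. Finally, create $N$ *hubs*, and join each layer vertex to one hub so that each hub has degree at most $Q/N$.

The graph is bipartite and has $O_\varepsilon(N)$ vertices. Its maximum degree is at most $M/N+1$, which depends only on $\varepsilon$. The hubs and elements arrive first, followed by $P_0,\dots,P_L$ in order. Once $P_i$ has arrived, $P_i$ and the hubs dominate the current graph, so
$$\gamma_t\le p_i+N.\tag{2}$$

**Analysis.** Suppose an $N$-stable algorithm has ratio at most $2-\varepsilon$. Let $t_0$ be the time at which $P_0$ is complete. Call $P_i$ *full* at time $t$ if $|P_i\setminus S_t|<2N$, where vertices that have not arrived count as lying outside $S_t$.

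At every time $t\ge t_0$, some layer is full. Otherwise each $P_i\setminus S_t$ contains $N$ vertices that are not heavy. The box they form yields more than $4Q$ elements with no neighbour in $S_t$, and all these elements must belong to $S_t$. But (2) gives $|S_t|\le2(2L+1)N\le4Q$.

At time $t_0$, the full layer must be $P_0$. At the end $P_0$ is not full, since otherwise the ratio would exceed $(2L-2)/(L+1)>2-\varepsilon$.

Let $t>t_0$ be the first time at which $P_0$ is not full. By stability, $|P_0\setminus S_t|<3N$. Some $P_i$ with $i\ge1$ is full at time $t$. In particular $P_{i-1}$ has arrived, so (2) gives $\gamma_t\le p_i+2N$. Since $p_0\ge p_i+N$ and $p_i\ge LN$,
$$\frac{|S_t|}{\gamma_t}\ge\frac{(p_0-3N)+(p_i-2N)}{p_i+2N}\ge2-\frac{8N}{p_i+2N}\ge2-\frac8{L+2}>2-\varepsilon.$$
This is a contradiction. ∎

### Proof of Theorem 2(b)

We have $\gamma_{t-1}\le\gamma_t+d$, since $v_t$ can be replaced in a dominating set by its neighbours. Put $\delta=\varepsilon/2$ and $m=\lceil30d/\delta\rceil$.

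Every arriving vertex is first added to the current set $S$. A phase starting at time $t$ then computes a minimum dominating set $J$ of $G_t$. It queues the additions $J\setminus S$, followed by the removals $S\setminus J$. It executes up to $m$ queued operations per step, beginning with step $t$. The next phase starts at the first arrival after the queue empties. This algorithm is feasible and $(m+1)$-stable.

We show inductively that each phase ends with ratio at most $1+\delta$. Write $\gamma=\gamma_t$. At the start of the phase,
$$|S|\le(1+\delta)(\gamma+d)+1\le(1+\delta)\gamma+3d.$$
So the queue has length $w\le3\gamma+3d$. If $w\le m$, then $S_t=J$ and the phase is over.

Otherwise $\gamma\ge9d/\delta$ and $w\le10\gamma/3$. The phase then lasts at most $w/m\le\delta\gamma/(9d)$ further arrivals. Throughout the phase, the optimum is at least $(1-\delta/9)\gamma$ and $|S|\le(2+13\delta/9)\gamma$. At its end, $|S|\le(1+\delta/9)\gamma$. The resulting ratios are at most $2+2\delta$ and $1+\delta$ respectively. ∎

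## 5. Dominating Set at maximum degree three

*Proof of Theorem 3.* Let $H$ be the unpadded input of Lemma 7(a) with $D=128$. Then $\beta<1/12$ and $L=4$. So $H$ has fewer than $32N$ vertices and maximum degree at most $\Delta=512$. Write $H_i$ for the graph on its first $i$ vertices. By the trap property, every $2\beta N$-stable sequence of independent sets $I_i$ of $H_i$ satisfies
$$\alpha(H_i)-|I_i|\ge n_j/2-n_j/4\ge N/2\quad\text{for some }i,\tag{3}$$
where $j\ge1$ is the stage containing time $i$.

**Construction.** Replace each vertex $u$ of $H$ by a path $u_1,\dots,u_{6\Delta}$, and call $u_1,u_7,\dots,u_{6\Delta-5}$ its *ports*. Replace each edge $uv$ by a *connector* vertex adjacent to one port of $u$ and one port of $v$. Use each port at most once.

The *block* of $u$ consists of its path, in order, followed by the connectors to its earlier neighbours. The blocks arrive in the order of $H$. Each has at most $7\Delta$ vertices, so $n\le224\Delta N$.

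The maximum degree is 3 and the arrival degree is 2. The graph is bipartite, with the odd path positions forming one side.

Let $G^i$ be the graph on the first $i$ blocks. Fix a maximum independent set of $H_i$. On the paths of its vertices, select the positions congruent to $2$ modulo 3. On all other paths, select the positions congruent to $1$ modulo 3, which include every port, together with the last position. The selected vertices dominate $G^i$, so
$$\gamma(G^i)\le(2\Delta+1)i-\alpha(H_i).\tag{4}$$

**Decoding.** Let $S$ be the algorithm's dominating set for $G^i$. Mark $u$ if $S$ contains a port or a connector in the block of $u$. Let $I_i$ be the set of unmarked vertices of $H_i$. Every connector is dominated, so every edge of $H_i$ has a marked end. Thus $I_i$ is independent.

Split each path into $2\Delta$ consecutive triples. The middle vertex of a triple has no neighbour outside it, so every triple meets $S$.

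Suppose that $S$ contains exactly one vertex from each triple of some path, and that one of these vertices is a port. A port is the first vertex of its triple. The third vertex of that triple must then be dominated by the first vertex of the next triple. Repeating this argument leaves the last vertex of the path undominated, a contradiction.

Hence every block contains at least $2\Delta$ vertices of $S$, and every marked block contains at least $2\Delta+1$. So $|S|\ge(2\Delta+1)i-|I_i|$, and (4) gives
$$|S|-\gamma(G^i)\ge\alpha(H_i)-|I_i|.\tag{5}$$

One change to $S$ affects at most one mark. A $k$-stable algorithm therefore yields $|I_i\triangle I_{i-1}|\le7\Delta k+1$. If $N\ge1/\beta$ and $k\le\beta N/(7\Delta)$, then (3) applies. By (5), at some time the algorithm exceeds the optimum by at least $N/2$. The optimum is at most $n\le224\Delta N$, so the ratio is at least $1+1/(448\Delta)$. ∎

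## 6. Dominating Set with small stability

### Proof of Theorem 4(a)

Every vertex has a counter, initially 0. Let $B(v)$ consist of $v$ and its earlier neighbours. If $v$ is already dominated when it arrives, do nothing. Otherwise call $v$ *paid*, and do the following.

1. Add to $S$ a vertex of $B(v)$ with the largest counter. Let $h(v)$ be the value of that counter.
2. Increment the counters of the other vertices of $B(v)$.

Fix a time $t$, and let $p=|S_t|$ be the number of paid vertices. The selected vertices are distinct, and there have been at most $dp$ increments. Therefore
$$\sum_{v\text{ paid}}h(v)\le dp.\tag{6}$$

Let $J$ be a minimum dominating set of $G_t$, and let $\gamma=|J|$. A paid vertex $v$ with $B(v)\cap J=\emptyset$ is an earlier neighbour of a vertex of $J$. There are at most $d\gamma$ such vertices. Assign every other paid vertex $v$ to one vertex of $B(v)\cap J$. Let $m_x$ be the number assigned to $x\in J$, and let $m$ be the average of the $m_x$. Then
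$$p\le(m+d)\gamma.$$

When the $i$-th vertex $v$ assigned to $x$ arrives, $v$ is undominated, so $x$ has not yet been selected. The counter of $x$ was therefore incremented for each of the previous $i-1$ assigned vertices. Thus $h(v)\ge i-1$. By convexity and (6),
$$\gamma\,\frac{m(m-1)}2\le\sum_{x\in J}\frac{m_x(m_x-1)}2\le dp\le d(m+d)\gamma.$$
Solving the quadratic inequality gives
$$m\le d+\tfrac12+\tfrac12\sqrt{12d^2+4d+1}\le(1+\sqrt3)d+1.$$
Hence $p\le((2+\sqrt3)d+1)\gamma$. ∎

### Proof of Theorem 4(b)

The algorithm tracks the penalized optimum
$$F_t=\min_{H\subseteq V(G_t)}\big(r|H|+|V(G_t)\setminus N[H]|\big)\le r\gamma_t,$$
with $F_0=0$. If an optimal $H$ for $G_t$ omits $v_t$, it costs no more in $G_{t-1}$. If it contains $v_t$, then dropping $v_t$ saves $r$ and leaves at most $d$ more vertices undominated. So
$$F_{t-1}\le F_t+\max\{0,d-r\}.\tag{7}$$

**Algorithm.** Keep a queue of operations, initially empty. At time $t$, add $v_t$ to $S$. Then repeat the following $k-1$ times.

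1. If the queue is empty and $|S|\le F_t$, end this time step early.
2. If the queue is empty and $|S|>F_t$, refill it as follows. Take $H$ attaining $F_t$, and let $U=V(G_t)\setminus N[H]$. Choose $T\subseteq S$ that dominates $U$ and has $|T|\le|U|$. Queue the additions $H\setminus S$, followed by the removals $S\setminus(H\cup T)$.
3. Execute the first queued operation.

The algorithm is $k$-stable. During removals, $S$ contains $H\cup T$ and every vertex that arrived after the refill. So $S$ is always dominating.

The number of removals queued by a refill is at least
$$|S|-|U|-|H\cap S|>r|H|-|H\cap S|\ge r|H\setminus S|.\tag{8}$$
Thus each refill is nonempty and queues at least $r$ removals per addition.

**Analysis.** Fix $t$. Let $u\le t$ be the last step that ended early, with $u=0$ if there is none, and put $\tau=t-u$. At time $u$ the queue is empty and $|S_u|\le F_u$.

Let $A$ and $B$ count the queued additions and removals executed in steps $u+1,\dots,t$. Then $A+B=(k-1)\tau$. Every vertex still awaiting removal lies in $S_t$, so (8) gives $rA\le B+|S_t|$. Equivalently,
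$$(r+1)A\le(k-1)\tau+|S_t|.$$
Using this and (7),
$$
\begin{aligned}
|S_t|&=|S_u|+\tau+2A-(k-1)\tau\\
&\le F_t+\tau\Big[\max\{1,\,d-r+1\}-(k-1)\frac{r-1}{r+1}\Big]+\frac{2|S_t|}{r+1}.
\end{aligned}
$$
The quantity $(k-1)(r-1)/(r+1)$ is at least 1 because $k,r\ge3$, and it is at least $d-r+1$ by (1). So the bracket is nonpositive, and
$$|S_t|\le\frac{r+1}{r-1}F_t\le\Big(r+2+\frac2{r-1}\Big)\gamma_t\le(r+3)\gamma_t.\qquad∎$$

**Corollary 8.** Let $R(k,d)$ be the optimal ratio of a $k$-stable algorithm for Dominating Set at arrival degree $d$, and let $k\ge3$. If $k\le d$, then
$$d-k+2\ \le\ R(k,d)\ \le\ d-k+5+\min\Big\{\sqrt{2k},\ \frac{2k}{d-k+3}\Big\}.$$
If $k>d$, then $R(k,d)\le7+2d/(k-d)$.

In particular, $R(k,d)=d-k+O(1/\varepsilon)$ for $k\le(1-\varepsilon)d$, and $R(k,d)\le7+2/\varepsilon$ for $k\ge(1+\varepsilon)d$.

*Proof.* For $k\le d$, inequality (1) holds with $r=d-k+2+x\ge 3$, where $x$ is the displayed minimum. For $k>d$, it holds with $r=2+2k/(k-d)$.

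The lower bound is the star example of [1]. Present $d$ isolated vertices and then a common neighbour, so that the optimum is 1. The algorithm either keeps all $d$ leaves, or adds the centre and removes at most $k-1$ leaves. ∎

## 7. What remains open

Corollary 8 does not determine the order of $R(k,d)$ when $d-o(\sqrt d)\le k\le d+o(d)$. We have not optimized the constant in Theorem 4(a) or the degree in Theorem 2(a). Our lower bounds also apply when vertices may be deleted, but our algorithms handle arrivals only.

## References

[1] M. de Berg, A. Sadhukhan, F. Spieksma. *Stable Approximation Algorithms for Dominating Set and Independent Set.* arXiv:2412.13358.

[2] S. Solomon, A. Uzrad. *Dynamic Set Cover with Worst-Case Recourse.* ICALP 2026; arXiv:2511.07354.

[3] K. Paul, S. Solomon. *Weighted Set Cover with Constant Worst-Case Recourse: From Exponential to Best-Known Update Time.* arXiv:2612.12840.

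[4] I. Doron Arad, J. Gal, S. Naor. *Incremental Dominating Set.* arXiv:2606.27469.

[5] H. P. Hoang, N. Ohsaka, R. Saito, Y. Tamura. *On (In)approximability of MaxMin Independent Set Reconfiguration.* arXiv:2604.26714.

[6] M. Axenovich, J.-S. Sereni, R. Snyder, L. Weber. *Bipartite independence number in graphs with bounded maximum degree.* arXiv:2002.10930.
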